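\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Corollary}{\hspace{\parindent}\bf Corollary}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1. }}
\begin{document}

\title{\textbf{Zero-mass solutions of the fractional porous medium equation: multipoles and anomalous decay}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time decay of solutions to
\[
\partial_tu+(-\Delta)^{\sigma/2}(|u|^{m-1}u)=0\quad\text{in }\R^N\times\R_+,\qquad m>1,\quad 0<\sigma<2,
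\]
whose initial data have compact support and zero mass. The equation has a radial, sign-changing, self-similar solution of the second kind, with an anomalous decay exponent. If the first nonvanishing moment of the datum predicts a slower decay, the prediction is exact. If it predicts a faster one, the solution converges to a rescaling of the anomalous solution, which is nontrivial for an open and dense set of data. In particular, for $\sigma<1$ and $m$ close to $1$, a generic solution with zero mass does not behave like a dipole, whatever its first moment.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35R11, 35B40, 35C06, 35K55.

\section{Introduction and main results}

This paper deals with solutions of zero mass to the Cauchy problem
\begin{equation}\label{P}\tag{P}
\left\{
\begin{array}{ll}
\partial_tu+A\varphi(u)=0,\qquad&(x,t)\in Q:=\R^N\times\R_+,\\[2mm]
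u(x,0)=u_0(x),&x\in\R^N,
\end{array}\right.
\end{equation}
where $A=(-\Delta)^{\sigma/2}$, $\varphi(u)=|u|^{m-1}u$, $N\ge1$, $0<\sigma<2$ and $m>1$.

If the mass $\int u_0$ is not zero, the large time behaviour is given by a Barenblatt solution. This was proved by V\'azquez \cite{V} for nonnegative data, and by de Pablo, Quir\'os and Rodr\'{\i}guez \cite{PQR} for signed data and for a class of nonlocal filtration equations having \eqref{P} as scaling limit. For zero mass these results give neither a rate nor a profile. That case is left open in \cite{PQR}, Remark (iii) after Theorem 1.4, where a nontrivial self-similar behaviour is predicted by analogy with the local equation. There, for $N=1$, solutions with zero mass and nonzero first moment approach a dipole \cite{KV}. Dipoles for $N\ge2$ were constructed in \cite{HV}.

For the linear equation, $m=1$, each vanishing moment improves the decay by a factor $t^{-1/\sigma}$. We will show that for $m>1$ the improvement generically stops after finitely many steps, and that it may stop before the dipole is reached.

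We work with the potential $W=A^{-1}u$, which solves the dual equation
\begin{equation}\label{D}\tag{D}
\partial_tW+\varphi(AW)=0 .
\end{equation}
A solution of \eqref{D} is \emph{self-similar with exponent} $k>0$ if $W=t^{-k\beta_k}\Phi(xt^{-\beta_k})$. Then $u=AW$ decays like $t^{-\alpha_k}$, where
\[
\beta_k=\frac1{k(m-1)+\sigma m},\qquad \alpha_k=(k+\sigma)\beta_k .
\]
Both $k\beta_k$ and $\alpha_k$ increase with $k$. A derivative of order $n$ of the Dirac mass corresponds to
\[
k_n=N+n-\sigma .
\]
Thus $k_0$ is the Barenblatt exponent and $k_1$ the dipole exponent. If $W$ is a solution, so is $W^{[c]}(x,t)=cW(x,|c|^{m-1}t)$ for every $c\in\R$, with $W^{[0]}=0$.

Our first result produces an exponent that does not come from dimensional analysis.

\begin{Theorem}\label{th1}
There is exactly one exponent $k=k_*(m,\sigma,N)>0$ for which \eqref{D} has a nontrivial self-similar solution $F\ge0$ whose profile is $O(|y|^{-q})$ for some $q>k$. Moreover:
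\begin{itemize}
\item[\rm(a)] $F$ is unique up to the scaling $F\mapsto F^{[c]}$, $c>0$. Its profile is positive, radially nonincreasing and $O(|y|^{-m(N+\sigma)})$.
\item[\rm(b)] $U=AF$ is a radial, integrable, sign-changing solution of the equation in \eqref{P}, and has zero mass.
\item[\rm(c)] $(N-\sigma)_+<k_*<m(N+\sigma)$, and $\displaystyle\lim_{m\to1}k_*=N$, $\displaystyle\lim_{\sigma\to0}k_*=mN$.
\end{itemize}
\end{Theorem}

We fix one such $F$ and write $\alpha_*=\alpha_{k_*}$. Let $X_n$, $n\ge1$, be the space of bounded, compactly supported functions whose moments of order less than $n$ vanish. Every nontrivial datum in $X_1$ belongs to exactly one of the sets $X_n\setminus X_{n+1}$. The behaviour of the solution is decided by the position of $k_n$ with respect to $k_*$.

\begin{Theorem}\label{th2}
Let $n$ be the least integer such that $k_n>k_*$.
\begin{itemize}
\item[\rm(a)] For every $u_0\in X_n$ there is $c=c(u_0)\in\R$ such that
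\[
t^{\alpha_*}\|u(\cdot,t)-U^{[c]}(\cdot,t)\|_\infty\to0\quad\text{as }t\to\infty .
\]
\item[\rm(b)] For every $q>k_*$ close enough to $k_*$, the set $\{c(u_0)\ne0\}$ is open and dense in $X_n$ for the norm $\|u_0\|_{(q)}=\sup(1+|x|)^{q+\sigma}|u_0(x)|$.
\item[\rm(c)] For every $u_0\in X_n$ and $l\ge n$, the amplitude $c$ takes all real values on $u_0+X_l$. Hence no finite set of moments determines it.
\end{itemize}
\end{Theorem}

The potential of a datum in $X_n\setminus X_{n+1}$ behaves at infinity like a function $H\not\equiv0$, homogeneous of degree $-k_n$ and determined by the moments of order $n$; see \eqref{multipole}. We call $H$ the \emph{leading multipole}.

\begin{Theorem}\label{th3}
Let $u_0\in X_n\setminus X_{n+1}$ and $k=k_n<k_*$. Then
\[
0<\liminf_{t\to\infty}t^{\alpha_k}\|u(\cdot,t)\|_\infty\le\limsup_{t\to\infty}t^{\alpha_k}\|u(\cdot,t)\|_\infty<\infty .
\]
There are self-similar solutions $F^-\le F^+$ of \eqref{D} with exponent $k$ and initial trace $H$, depending only on $H$, such that, uniformly in $x$,
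\[
F^--o(t^{-k\beta_k})\le W\le F^++o(t^{-k\beta_k})\quad\text{as }t\to\infty .
\]
If $H$ is radial, in particular if $u_0$ is radial, then $F^-=F^+$ and
\[
t^{\alpha_k}\|u(\cdot,t)-AF^+(\cdot,t)\|_\infty\to0 .
\]
\end{Theorem}

Taking $n=1$ and using Theorem \ref{th1}(c), we see that both regimes occur for data with a nonzero first moment.

\begin{Corollary}
{\rm(a)} Assume that $\sigma<1$ and $m$ is close to $1$, or that $m\le\frac{N+1-\sigma}{N+\sigma}$. Then an open and dense set of data in $X_1$ give solutions that converge to one of the radial solutions $U^{[c]}$, $c\ne0$. These decay more slowly than a dipole.

{\rm(b)} Assume that $\sigma>1$ and $m$ is close to $1$, or that $m>1+\frac1N$ and $\sigma$ is small. Then every datum in $X_1\setminus X_2$ gives a solution that decays exactly at the dipole rate $t^{-\frac{N+1}{(N+1)(m-1)+\sigma}}$.
\end{Corollary}

The mechanism behind (a) is the following. For $\sigma<1$ the potential of a datum in $X_1$ has integral zero, and the linear flow preserves this property. The nonlinear flow does not, since $\frac{d}{dt}\int W=-\int\varphi(u)$. It therefore excites a radial mode that decays more slowly than the dipole.

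Anomalous exponents are known for several local equations. Closest to our problem are the sign-changing similarity solutions of Hulshof \cite{H}, and the work of Bernis, Hulshof and V\'azquez \cite{BHV} on the one-dimensional dual porous medium equation. See also \cite{KPV} for the equation of elasto-plastic filtration. These papers obtain the profile from an ordinary differential equation, which is not available here. Armstrong and Trokhimtchouk \cite{AT} treat uniformly parabolic homogeneous equations as principal eigenvalue problems, and our comparison arguments follow their point of view. Equation \eqref{D}, however, is degenerate and nonlocal, and our data change sign. We also borrow the use of potentials from \cite{V}, the rescaling method from \cite{K}, the homogeneity estimate from \cite{BC}, and the notion of effective initial datum, used in the Appendix, from \cite{AB}.

\medskip

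\noindent\emph{Remarks. } (i) If $k_n<k_*$ and $H$ is not radial, we obtain the exact rate and the bounds $F^\pm$, but we do not prove convergence to a single profile. This includes the case (b) of the Corollary.

\noindent(ii) In the resonant case $k_n=k_*$, Proposition \ref{prop:crit} gives only $\|u(\cdot,t)\|_\infty=O(t^{-\alpha})$ for every $\alpha<\alpha_*$.

\noindent(iii) We treat the scale-invariant problem \eqref{P}, not the whole class of kernels and nonlinearities in \cite{PQR}.

\section{Preliminaries}\label{sec:prel}

We write $j=m(N+\sigma)$, $\omega_p(x)=(1+|x|^2)^{-p/2}$ and $[g]_p=\sup|g|/\omega_p$. We denote by $J(z)=\mu_{N,\sigma}|z|^{-N-\sigma}$ the kernel of $A$, and by $P_t$ the fractional heat kernel. By \cite[Lemma 2.1]{BV},
\begin{equation}\label{weights}
|A\omega_p|\le C\omega_r,\qquad r=N+\sigma\ \text{ if }p>N,\qquad\text{any }r<p+\sigma\ \text{ if }p\le N .
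\end{equation}
The same bound holds for any $C^2$ function with $|D^ig|\le C\omega_{p+i}$, $i\le2$. If $p>N$, then also $A\omega_p\le-c\,\omega_{N+\sigma}$ for large $|x|$. In particular,
\begin{equation}\label{weights2}
|A\omega_p|^m\le C\omega_p\qquad\text{for }0<p\le j .
\end{equation}

We use two results on \eqref{P}. For $u_0\in L^1\cap L^\infty$ there is a unique bounded weak solution, and $\|u(t)\|_\infty\le\|u_0\|_\infty$ \cite{PQRV,PQR}. For $t\ge\tau>0$ this solution has a modulus of continuity that depends only on $\|u_0\|_\infty$, $\tau$, $m$, $\sigma$ and $N$. See \cite[Theorem 1.2]{PQR}, and \cite{KLP} or \cite[Theorem 1.1]{Li} for quantitative statements.

A \emph{solution} of \eqref{D} is a function $W$ such that $W$, $\partial_tW$ and the distribution $AW$ are bounded and continuous on $\R^N\times I$ for every compact time interval $I\subset\R_+$, and \eqref{D} holds pointwise. Sub- and supersolutions have the same regularity. If $g$ and $Ag$ are bounded and continuous, and $g$ has a local maximum at $x_0$, then
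\begin{equation}\label{touch}
Ag(x_0)\ge\int_{\R^N}\big(g(x_0)-g(y)\big)J(x_0-y)\,dy .
\end{equation}
Indeed, divide $g-P_t*g=\int_0^tP_s*Ag\,ds$ by $t$, and use Fatou's lemma together with $P_t/t\to J$ and $P_t/t\le CJ$ \cite{BG}.

Equation \eqref{D} is invariant under translations, addition of constants and the scalings $W\mapsto\mu W(\lambda x,|\mu|^{m-1}\lambda^{\sigma m}t)$. Let $BUC$ be the space of bounded, uniformly continuous functions.

\begin{Lemma}\label{lem:basic}
{\rm(a)} Sub- and supersolutions satisfy the comparison principle. If two ordered solutions touch at a point $(x_0,t_0)\in Q$, they coincide at time $t_0$.

{\rm(b)} For each $W_0\in BUC$ there is a unique solution $W(t)=S_tW_0$ in $C([0,\infty):BUC)$. The maps $S_t$ are contractions, and
\begin{equation}\label{BC}
\|AW(t)\|_\infty^m=\|\partial_tW(t)\|_\infty\le\frac{2\|W_0\|_\infty}{(m-1)t}.
\end{equation}
If $u_0=AW_0\in L^1\cap L^\infty$, then $AW$ is the weak solution of \eqref{P}.

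{\rm(c)} A sequence of solutions that is uniformly bounded for $t\ge\tau$, for each $\tau>0$, has a subsequence along which $W$ and $AW$ converge locally uniformly in $Q$. The limit is a solution. If $W_0^i\to W_0$ boundedly and locally uniformly, then $S_tW_0^i\to S_tW_0$ locally uniformly.

{\rm(d)} Let $0<p\le j$ and $[W_0]_p\le M$. Then $[S_tW_0]_p\le C(M,T)$ for $t\le T$. If $W_0$ is also radially nonincreasing, so is $S_tW_0$.
\end{Lemma}

\pf (a) Put $\psi_R(x)=1-\omega_1(x/R)$, so that $|A\psi_R|\le CR^{-\sigma}$. Let $W_1$ be a subsolution, $W_2$ a supersolution, and $L>\sup(W_1-W_2)$. At a first contact point of $W_1$ with $W_2+L\psi_R+\eta(1+t)$, \eqref{touch} gives
\[
\eta\le\varphi(AW_2)-\varphi(AW_2-CLR^{-\sigma}),
\]
which is false for large $R$. Let $R\to\infty$ and then $\eta\to0$. At a contact point of two ordered solutions the time derivatives agree. Hence $AW_1=AW_2$ there, and \eqref{touch} gives the second assertion.

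(b) Uniqueness and contraction follow from (a). If $u_0=AW_0\in L^1\cap L^\infty$, then $W=W_0-\int_0^t\varphi(u)$ satisfies $AW=u$ and is a solution. For $W_0\in C_b^\infty$ we cut off at infinity. The resulting functions $u_0$ are uniformly bounded, so the modulus of continuity of $u$ allows us to pass to the limit.

For any solution with datum $W_0$, the solution with datum $\mu W_0$ is $W^{[\mu]}$. Differentiating $\|W^{[\mu]}-W\|_\infty\le|\mu-1|\,\|W_0\|_\infty$ at $\mu=1$ gives \eqref{BC}. A general $W_0\in BUC$ is now reached by uniform approximation.

(c) By \eqref{BC}, $\partial_tW$ and $AW$ are bounded for $t\ge\tau$. Hence $W$ is equicontinuous, and so is $u=AW$ by the quoted estimate, which survives the approximations in (b). For the last assertion we may assume that $W_0$ is smooth, so that $AS_tW_0$ is bounded up to $t=0$. For large $i$ we have $|W_0^i-W_0|<L\psi_R+\eta$, and we use the barrier in (a).

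(d) By \eqref{weights2}, $M(1+t/t_1)\omega_p$ is a supersolution for $t\le t_1=cM^{1-m}$. Replacing $\omega_p$ by $\omega_p(x/L)$ multiplies $t_1$ by $L^{\sigma m}$, which gives the bound.

Let $\bar x$ be the reflection of $x$ in a hyperplane, and consider $D=W(\bar x,t)-W(x,t)$ in the half-space containing the origin. Since $D$ is odd and $J$ is radially decreasing, \eqref{touch} gives $AD\ge0$ at a positive maximum over the half-space. Hence $D\le0$ is preserved.
\qed

The next estimate controls the tails in terms of the integral of $W$ near the origin. This integral may blow up as $t\to0$.

\begin{Lemma}\label{lem:tail}
Let $0<p\le j$, $0\le\theta<1/m$, $M\ge1$ and $T\le1$. Let $h\in C_b^2$ satisfy $|Ah|^m\le M\omega_p$. Let $W$ be a solution, bounded on $\{|x|\ge1\}\times(0,T]$, such that
\[
\limsup_{t\to0}\sup_{|x|\ge1}(W-h-M\omega_p)\le0
\]
and, for $0<t\le T$,
\[
W-h\le M\ \text{ for }1\le|x|\le2,\qquad\int_{B_1}(W-h)_+\le Mt^{-\theta}.
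\]
Then $W\le h+C\omega_p$ for $|x|\ge1$ and $t\le\min\{t_0,T\}$, where $C$ and $t_0$ do not depend on $W$, $h$ or $T$.
\end{Lemma}

\pf Let $b(t)=b_0+b_1t^{1-m\theta}$ with $b_0=2\cdot5^{p/2}M$, and let
\[
B=h+b(t)\omega_p+L\psi_R+\eta t,
\]
with $L$ large. A first contact of $W$ with $B$ in $\{|x|\ge1\}$ must occur at some $t>0$ and $|x|>2$. There \eqref{touch} gives $AW\ge AB-CMt^{-\theta}|x|^{-N-\sigma}$. If $b\le2b_0$ and $R$ is large, \eqref{weights2} then yields
\[
\partial_tW\le C_1t^{-m\theta}\omega_p+\eta/2 .
\]
This contradicts $\partial_tW\ge\partial_tB$ if $b_1=C_1/(1-m\theta)$. Choose $t_0\le1$ with $b(t_0)\le2b_0$, and let $R\to\infty$, $\eta\to0$.
\qed

\noindent\emph{Notation. } We put
\[
T^k_\lambda W(x,t)=\lambda^kW(\lambda x,\lambda^{1/\beta_k}t),\qquad\rho_k(x,t)=(|x|+t^{\beta_k})^{-k}.
\]
Thus $T_\lambda^k\rho_k=\rho_k$. We write $W(0)\le g$ if $\limsup_{t\to0}\sup_{|x|\ge r}(W-g)\le0$ for all $r>0$. We say that $W$ has \emph{trace} $g$ if $W(0)\le g$ and $-W(0)\le-g$.

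If $|W|\le M\rho_k$, the limit points of $T^k_\lambda W$ as $\lambda\to\infty$ are called the \emph{$k$-limits} of $W$. They form a nonempty compact set, invariant under every $T^k_\lambda$. If this set is a single solution $\widehat W$, then $\widehat W$ is self-similar and
\begin{equation}\label{uconv}
t^{\alpha_k}\|AW(t)-A\widehat W(t)\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}
Local uniform convergence follows from Lemma \ref{lem:basic}(c). The same lemma, applied to translates that go to infinity and hence tend to $0$, makes the convergence uniform.

\begin{Lemma}\label{lem:tail2}
Let $0<k<j$, and let $H$ be homogeneous of degree $-k$ and $C^2$ away from the origin. Let $k<p<m(\min\{k,N\}+\sigma)$. If $H=0$, any $p\in(k,j]$ is allowed. Assume that $|W|\le M\rho_k$ for $t\le T$, and that $W(0)\le H+\varepsilon|x|^{-p}$ for some $\varepsilon\ge0$. Then
\begin{equation}\label{tail}
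W\le H+C\big(\varepsilon+t^{(p-k)\beta_k}\big)|x|^{-p}\qquad\text{for }0<t\le T .
\end{equation}
The constant depends on $M$, on $\|H\|_{C^2(S^{N-1})}$, and locally uniformly on $k$.
\end{Lemma}

\pf Since $k<j$ is equivalent to $m(k-N)\beta_k<1$, there is $\theta<1/m$ such that $\int_{B_1}\rho_k\le Ct^{-\theta}$ for $t\le1$. Let $h$ be $H$ cut off inside $B_1$. By \eqref{weights}, $|Ah|^m\le C\omega_p$.

Given $t$, define $\lambda$ by $\lambda^{p-k}=\varepsilon+(t/t_0)^{(p-k)\beta_k}$. Lemma \ref{lem:tail} applies to $T^k_\lambda W$ up to the time $t\lambda^{-1/\beta_k}\le t_0$, and gives \eqref{tail} for $|x|\ge\lambda$. For $|x|\le\lambda$ it is enough to use $|W|+|H|\le C|x|^{-k}$.
\qed

Finally, a qualitative improvement in the decay implies an improvement in the exponent.

\begin{Lemma}\label{lem:gain}
Let $0<k<q\le j$. Let $\mathcal C$ be a set of data invariant under $S_t$ and under the maps $W_0\mapsto\mu W_0(\lambda\,\cdot)$. Assume that the solutions with $W_0\in\mathcal C$, $[W_0]_q\le1$, satisfy $|W|\le M\rho_k$, and that $t^{k\beta_k}\|W(t)\|_\infty\to0$ uniformly in $W_0$. Then they satisfy $|W|\le C\rho_{k'}$ for some $k'\in(k,q)$.
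\end{Lemma}

\pf By \eqref{tail} with $H=0$, we have $|T^k_\lambda W(\cdot,1)|\le C|x|^{-q}$ for $\lambda\ge1$. Given $L>1$, choose $\lambda$ so large that also $|T^k_\lambda W(\cdot,1)|\le L^{-q}$. Then
\[
|T^k_\lambda W(\cdot,1)|\le C'L^{-q}\omega_q(\cdot/L).
\]
Fix $L$ with $C'L^{-q}\le L^{-(k+q)/2}$. Put $\Lambda=\lambda L$ and $\tau=\lambda^{1/\beta_k}$, and define $k'\in(k,q)$ by $\Lambda^{k'}=\lambda^kL^{(k+q)/2}$. We have shown that $|S_\tau W_0|\le\Lambda^{-k'}\omega_q(\cdot/\Lambda)$.

Rescaling and iterating, we get
\[
|W(\cdot,t_i)|\le\Lambda^{-ik'}\omega_q(\cdot/\Lambda^i),\qquad t_{i+1}=t_i+\tau\Lambda^{i/\beta_{k'}} .
\]
Lemma \ref{lem:basic}(d) covers the intermediate times.
\qed

\section{The critical exponent. Existence in Theorem \ref{th1}}\label{sec:exist}

Let $V(t)=S_t\omega_j$, and define
\[
k_*=\sup\{k\ge0:\ \|V(t)\|_\infty=O(t^{-k\beta_k})\text{ as }t\to\infty\}.
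\]
Let $f$ be a smooth positive profile, and set
\[
\mathcal R_kf=\varphi(Af)-\beta_k(kf+y\cdot\nabla f).
\]
Comparing $V$ with $t^{-k\beta_k}f(xt^{-\beta_k})$, and using the scaling $W\mapsto W^{[c]}$, we obtain
\begin{equation}\label{test}
\begin{array}{l}
f\ge c\,\omega_j,\ \ \mathcal R_kf\ge0\ \Longrightarrow\ k_*\ge k;\\[2pt]
f\le C\omega_j,\ \ \mathcal R_kf\le0\ \Longrightarrow\ k_*\le k .
\end{array}
\end{equation}

\begin{Lemma}\label{lem:range}
We have $0<k_*<j$, and the two limits in Theorem {\rm\ref{th1}(c)} hold.
\end{Lemma}

\pf For $f=\mu\omega_p$ we have
\[
kf+y\cdot\nabla f=\Big(\frac p{1+|y|^2}-(p-k)\Big)f .
\]

\step{Positivity} Take $p=1$. We have $A\omega_1\ge c>0$ in some ball $B_r$. For small $k$, $kf+y\cdot\nabla f\le-c_1f$ outside $B_r$. By \eqref{weights2}, $\mathcal R_kf\ge0$ outside $B_r$ if $\mu$ is small. With $\mu$ fixed, the inequality holds also in $B_r$ if $k$ is small enough.

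\step{Upper bound} Take $p=j$, and $R$ such that $A\omega_j\le-c\,\omega_{N+\sigma}$ outside $B_R$. If $j-k\le j/(2+2R^2)$, then $kf+y\cdot\nabla f\ge c_1f$ in $B_R$. Hence $\mathcal R_kf\le0$ in $B_R$ for small $\mu$. Outside $B_R$,
\[
\mathcal R_kf\le\big(-(c\mu)^m+\beta_k(j-k)\mu\big)\omega_j,
\]
which is negative if $k<j$ is close to $j$.

\step{The limit $m\to1$} Let $k<k'<N$ and $f=P_1*|x|^{-k'}$. Then $f$ is comparable to $\omega_{k'}$, and $\sigma Af=k'f+y\cdot\nabla f$. Splitting $|x|^{-k'}$ into a compactly supported part and a smooth part gives $|Af|\le C\omega_r$ for some $r>k'$. As $m\to1$ we have $\sigma\beta_k\to1$, and $|\varphi(s)-s|\le o(1)|s|^{k'/r}$ for bounded $s$. Therefore $\mathcal R_kf\ge(\beta_k(k'-k)-o(1))f\ge0$, and $k_*\ge k$.

Now let $k>N$, and let $0\le\zeta\le1$ be a nontrivial test function. For large $\Lambda$ and $\tau=\Lambda^\sigma$, we have $P_\tau*\zeta\ge2\Lambda^{-k}$ on the support of $\zeta(\cdot/\Lambda)$. The functions $P_t*\zeta\pm\eta t$ are a supersolution and a subsolution, with $\eta\to0$ as $m\to1$. Hence $S_\tau\zeta\ge\Lambda^{-k}\zeta(\cdot/\Lambda)$ for $m$ close to $1$. Iterating as in Lemma \ref{lem:gain} gives $k_*\le k$.

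\step{The limit $\sigma\to0$} The upper estimate follows from $k_*<j$. Let $N<k<p<mN$ and $f=\mu\omega_p$. Choose $R$ such that $kf+y\cdot\nabla f\le-\frac{p-k}2f$ outside $B_R$. As $\sigma\to0$, $A\omega_p\to\omega_p$ uniformly. Hence $\mathcal R_kf\ge0$ in $B_R$ if $\mu$ is large and $\sigma$ small.

We also have $\mu_{N,\sigma}\le C\sigma$. Splitting the singular integral at $|z|=(1+|y|)/2$ then gives $A\omega_p\ge-C\sigma\omega_N$. Thus $\varphi(Af)\ge-(C\sigma\mu)^m\omega_p$, and $\mathcal R_kf\ge0$ also outside $B_R$ for small $\sigma$.
\qed

We will need a smoothing effect. If $W$ is radially nonincreasing, then
\begin{equation}\label{smooth}
0\le W\le|x|^{-k}\ \text{ for }t\le T\quad\Longrightarrow\quad W\le C\rho_k\ \text{ for }t\le T .
\end{equation}
Indeed, let $w(t)=W(0,t)$. Since $W\le w/2$ for $|x|\ge(2/w)^{1/k}$, \eqref{touch} gives $w'\le-cw^{m(1+\sigma/k)}$. Hence $w\le Ct^{-k\beta_k}$.

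Let us say that $k\in(0,j)$ is \emph{subcritical} if there is a radially nonincreasing self-similar solution $G_k$ with exponent $k$ and trace $|x|^{-k}$, such that $0\le G_k\le C\rho_k$. Then $G_k^{[c]}$ has trace $c|x|^{-k}$.

\begin{Lemma}\label{lem:sweep}
Let $k$ be subcritical and $b\in\R$. If $|W|\le M\rho_k$ and $W(0)\le b|x|^{-k}$, then $W\le G_k^{[b]}$.
\end{Lemma}

\pf By \eqref{tail} and monotonicity, $G_k\ge c_1\rho_k$. Hence $G_k^{[c]}\ge c_1c^{\sigma m\beta_k}\rho_k$ for $c\ge1$, and
\[
c_0=\inf\{c\ge b:\ W\le G_k^{[c]}\}
\]
is finite. Suppose that $c_0>b$, and take $c_i\uparrow c_0$. There are $\lambda_i$ and $x_i$ such that $T^k_{\lambda_i}W(x_i,1)>G_k^{[c_i]}(x_i,1)$. By \eqref{tail}, at time $1$,
\[
T^k_{\lambda_i}W\le b|x|^{-k}+C|x|^{-p},\qquad G_k^{[c_i]}\ge c_i|x|^{-k}-C|x|^{-p}.
\]
So the points $x_i$ are bounded. A limit of $T^k_{\lambda_i}W$ then touches $G_k^{[c_0]}$ from below at time $1$. By Lemma \ref{lem:basic}(a) the two functions coincide at that time. This contradicts the displayed inequalities for large $|x|$.
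\qed

\begin{Proposition}\label{prop:crit}
For $0<k<j$ the following are equivalent:

{\rm(i)} $k<k_*$;\qquad{\rm(ii)} $S_t\omega_k\le M\rho_k$ for some $M$;\qquad{\rm(iii)} $k$ is subcritical.
\end{Proposition}

\pf (i)$\Rightarrow$(ii). Let $W=S_t\omega_k$ and $M(T)=\sup_{t\le T}\sup_x|x|^kW$, which is finite for each $T$. By \eqref{smooth} it is enough to show that $M(T)$ is bounded.

Otherwise there are times $T_i$ with $\sup_x|x|^kW(x,T_i)\ge M(T_i)/2\to\infty$. Let $b_i=1/M(T_i)$. Apply to $W^{[b_i]}$ the scaling $T^k_\lambda$ that carries the time corresponding to $T_i$ to $1$. We obtain solutions $W_i$ with
\[
W_i\le|x|^{-k}\ \text{ for }t\le1,\qquad W_i(0)\le b_i|x|^{-k},\qquad\sup_x|x|^kW_i(x,1)\ge\tfrac12 .
\]
By \eqref{smooth} and \eqref{tail},
\[
W_i\le b_i|x|^{-k}+Ct^{(p-k)\beta_k}|x|^{-p}\quad\text{for }t\le1 .
\]
Hence $|x|^kW_i(x,1)$ exceeds $1/3$ at some point of a fixed ball, and $W_i(0,1)\ge c>0$.

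A limit $\widehat W$ of the $W_i$ has trace zero, and $\widehat W(0,1)>0$. Using \eqref{tail} with $H=0$ and $p=j$, we get $\widehat W(x,t)\le Ct^{-k\beta_k}\omega_j(xt^{-\beta_k})$ for $t\le1$. We compare, from time $t$ on, with a rescaling of $V$. For $k<k'<k_*$ this gives
\[
\widehat W(0,1)\le Ct^{-k\beta_k}\big\|V\big(C^{m-1}(1-t)/t\big)\big\|_\infty\le C't^{k'\beta_{k'}-k\beta_k}.
\]
Letting $t\to0$ we reach a contradiction.

(ii)$\Rightarrow$(iii). The data $\lambda^k\omega_k(\lambda x)$ increase with $\lambda$ towards $|x|^{-k}$. Hence $T^k_\lambda S_t\omega_k$ increases to a self-similar solution. Its trace is $|x|^{-k}$, by \eqref{tail} applied from both sides.

(iii)$\Rightarrow$(i). For large $c$ we have $V(t)\le G_k^{[c]}(t+1)\le M\rho_k$. By \eqref{tail}, the $k$-limits of $V$ have trace zero, so they vanish by Lemma \ref{lem:sweep}. Thus $t^{k\beta_k}\|V(t)\|_\infty\to0$. Lemma \ref{lem:gain}, with $q=j$ and $\mathcal C$ the set of all data, gives $k_*>k$.
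\qed

If $N>\sigma$, then $A\omega_{N-\sigma}\ge0$, so $S_t\omega_{N-\sigma}\le|x|^{\sigma-N}$. By \eqref{smooth}, (ii) holds for $k=N-\sigma$. Hence $k_*>N-\sigma$, and Theorem \ref{th1}(c) is proved for the number $k_*$ defined in this section.

\medskip

\noindent\emph{Construction of $F$. } For $k<k_*$ choose $b_k\in(0,1]$ such that $\sup|x|^kG_k^{[b_k]}=1$. By \eqref{smooth}, $G_k^{[b_k]}\le C\rho_k$. By \eqref{tail}, for some fixed $p>k_*$,
\begin{equation}\label{Gtail}
\big|G_k^{[b_k]}-b_k|x|^{-k}\big|\le Ct^{(p-k)\beta_k}|x|^{-p}.
\end{equation}
Both constants stay bounded as $k\uparrow k_*$, since $0<k_*<j$. Along a subsequence, $b_k\to b$ and $G_k^{[b_k]}\to F$. The limit is a radially nonincreasing self-similar solution, with exponent $k_*$ and trace $b|x|^{-k_*}$.

By Proposition \ref{prop:crit}, $k_*$ is not subcritical, so $b=0$. The normalization and \eqref{Gtail} then give $G_k^{[b_k]}(0,1)\ge c>0$. Hence $F\not\equiv0$, and $F>0$ by Lemma \ref{lem:basic}(a). Finally, \eqref{tail} with $H=0$ gives $F(\cdot,1)\le C\omega_j$.

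\section{Stability. End of the proof of Theorem \ref{th1}}\label{sec:stab}

In this section $k=k_*$, $\beta=\beta_k$ and $T_\lambda=T^k_\lambda$.

\begin{Lemma}\label{lem:AF}
For every $p<j$ we have $|AF(\cdot,1)|^m=|\partial_tF(\cdot,1)|\le C\omega_p$.
\end{Lemma}

\pf Assume the estimate for some $p_0\in[0,j)$; it holds for $p_0=0$. Let
\[
0<p<N+\sigma+p_0(m-1)/m .
\]
By \eqref{weights} and \eqref{weights2}, $(|AF|+|A\omega_p|)^{m-1}|A\omega_p|\le C\omega_p$ for $1\le t\le2$. Hence, for small $\varepsilon$, the functions $F(x,1+s)\pm\varepsilon e^{Cs}\omega_p$ are a supersolution and a subsolution for $0\le s\le1$.

We compare them with the solution $\mu F(x,1+\mu^{m-1}s)$, taking $\varepsilon=C|\mu-1|$. Differentiating at $\mu=1$, $s=1$, we get
\[
|F+(m-1)\partial_tF|(\cdot,2)\le C\omega_p,
\]
which gives the estimate for $p$. The iterates of $p_0\mapsto N+\sigma+p_0(m-1)/m$ converge to $j$.
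\qed

In particular $U=AF$ is integrable. Since $F(\cdot,t)$ is integrable too, $U$ has zero mass. By \eqref{touch}, $U(0,t)>0$, so $U$ changes sign. This proves Theorem \ref{th1}(b).

For $c>0$ we have $F^{[c]}(y,1)=c^{\sigma m\beta}F(c^{-(m-1)\beta}y,1)$. Radial monotonicity and Lemma \ref{lem:AF} therefore give, locally uniformly in $c>0$,
\begin{equation}\label{dc}
\frac{\sigma m\beta}cF^{[c]}(\cdot,1)\le\partial_cF^{[c]}(\cdot,1)\le C\omega_p\qquad\text{for every }p<j .
\end{equation}

The next barrier absorbs a fast decaying perturbation into a small change of the amplitude.

\begin{Lemma}\label{lem:barrier}
Let $k<q'<q<j$ and $M>1$. There are $\varepsilon_0,K>0$ such that, if $1/M\le c\le M$, $0<\varepsilon\le\varepsilon_0$ and $W(\cdot,1)\le F^{[c]}(\cdot,1)+\varepsilon\omega_q$, then
\[
W\le F^{[c+K\varepsilon]}+\varepsilon t^{-q'\beta}\omega_q(xt^{-\beta})\qquad\text{for }t\ge1 .
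\]
The same holds with the inequalities reversed and $\varepsilon$ replaced by $-\varepsilon$.
\end{Lemma}

\pf Put $y=xt^{-\beta}$, $\delta=(q'-k)\beta$ and $c(t)=c\pm K\varepsilon(1-t^{-\delta})$, and let
\[
B=F^{[c(t)]}\pm\varepsilon t^{-q'\beta}\omega_q(y).
\]
We will take $\varepsilon_0\le\min\{1,1/(2MK)\}$, so that $c(t)$ stays in $[1/(2M),2M]$. Since $q<j$, Lemma \ref{lem:AF} and \eqref{weights} provide $\eta>0$ such that
\[
\big(|AF^{[c(t)]}(\cdot,1)|+|A\omega_q|\big)^{m-1}|A\omega_q|\le C\omega_{q+\eta}.
\]
A direct computation then gives
\[
\pm\frac{t^{k\beta+1+\delta}}{\varepsilon}\big(\partial_tB+\varphi(AB)\big)\ge K\delta\,\partial_cF^{[c(t)]}(y,1)-\beta\big(q'\omega_q+y\cdot\nabla\omega_q\big)-C\omega_{q+\eta}.
\]
Because $q'<q$, the last two terms have a positive sum outside a ball that does not depend on $K$. Inside that ball the first term dominates for large $K$, by \eqref{dc}. We conclude by comparison.
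\qed

Since $F\ge0$, the lemma bounds every solution with $[W_0]_q\le\varepsilon_0$ from both sides. After scaling the amplitude, any solution with $[W_0]_q<\infty$ satisfies
\begin{equation}\label{global}
|W|\le C\rho_k,\qquad|T_\lambda W(\cdot,1)|\le C\omega_j+o(1)\,\omega_q\quad\text{as }\lambda\to\infty,
\end{equation}
with $C$ depending on $[W_0]_q$. Moreover, with $C$ independent of $W_0$,
\begin{equation}\label{zero}
\|W(t)\|_\infty\le C[W_0]_q^{\sigma m\beta}\,t^{-k\beta}.
\end{equation}
By \eqref{global}, convergence of $T_\lambda W(\cdot,1)$ along a sequence holds in the norm $[\cdot]_q$.

\begin{Proposition}\label{prop:conv}
Let $k<q<j$, and let $W_0$ be continuous with $[W_0]_q<\infty$.
\begin{itemize}
\item[\rm(a)] There is $c=c(W_0)\in\R$ such that $F^{[c]}$ is the only $k$-limit of $W$.
\item[\rm(b)] If $W_0^i\to W_0$ uniformly and $[W_0^i]_q$ is bounded, then $c(W_0^i)\to c(W_0)$.
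\item[\rm(c)] If $W_0\ge0$ and $W_0\not\equiv0$, then $c(W_0)>0$.
\end{itemize}
\end{Proposition}

Notice that $c(S_tW_0)=c(W_0)$ and $c(\mu W_0(\lambda\,\cdot))=\mu\lambda^{-k}c(W_0)$.

\medskip

\pf (a) Let $c^+$ be the infimum of those $c>0$ for which all the $k$-limits lie below $F^{[c]}$. It is finite by Lemma \ref{lem:barrier}. The same lemma shows that, for any single $k$-limit $\widehat W$ and small $\varepsilon$,
\begin{equation}\label{one}
\widehat W(\cdot,1)\le F^{[c]}(\cdot,1)+\varepsilon\omega_q\quad\Longrightarrow\quad c^+\le c+K\varepsilon,
\end{equation}
with constants that are locally uniform in $c>0$.

Suppose that $c^+>0$, and that some $k$-limit differs from $F^{[c^+]}$ at time $1$. By Lemma \ref{lem:basic}(a), it lies strictly below $F^{[c^+]}$ at that time. Fix $p\in(q,j)$. For each $R$, and for $h>0$ small depending on $R$, we have $\widehat W(\cdot,1)\le F^{[c^+-h]}(\cdot,1)$ in $B_R$. Outside $B_R$ we use \eqref{dc}. Altogether,
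\[
\widehat W(\cdot,1)\le F^{[c^+-h]}(\cdot,1)+ChR^{q-p}\omega_q .
\]
If $KCR^{q-p}\le1/2$, then \eqref{one} gives $c^+\le c^+-h/2$, a contradiction. Hence every $k$-limit equals $F^{[c^+]}$ at time $1$, and by scale invariance at all times.

The same argument applies to $-W$. In the remaining case the $k$-limits are both nonpositive and nonnegative, and $c=0$.

(b) Fix $q_1\in(k,q)$. By Lemma \ref{lem:basic}(b),(d), for each $\lambda$ we have $T_\lambda W^i(\cdot,1)\to T_\lambda W(\cdot,1)$ in $[\cdot]_{q_1}$. For large $\lambda$ the latter function is close to $F^{[c]}(\cdot,1)$ in this norm. We conclude by Lemma \ref{lem:barrier} if $c\ne0$, and by \eqref{zero} if $c=0$.

(c) By Lemma \ref{lem:basic}(a), $W(\cdot,t)>0$ for small $t>0$. Given $R$, a suitable rescaling $\mu W(\lambda\,\cdot,t)$ is nonnegative and lies above $F(\cdot,1)$ in $B_R$. It therefore lies above $F(\cdot,1)-CR^{q-j}\omega_q$ everywhere. For large $R$, the lower bound in Lemma \ref{lem:barrier} gives $c>0$.
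\qed

\noindent\emph{Uniqueness in Theorem {\rm\ref{th1}}. } Let $\widetilde F\ge0$ be a nontrivial self-similar solution with exponent $\tilde k$ and profile $O(|y|^{-q})$, $q>\tilde k$. If $\tilde k<k_*$, take $k'$ with $\tilde k<k'<\min\{q,k_*\}$. Proposition \ref{prop:crit} gives $\|\widetilde F(t)\|_\infty=O(t^{-k'\beta_{k'}})$, which is impossible. Hence $q>\tilde k\ge k_*$. By Proposition \ref{prop:conv}, the $k_*$-limit of $\widetilde F(\cdot,1+t)$ is $F^{[c]}$ for some $c>0$. This forces $\tilde k=k_*$ and $\widetilde F=F^{[c]}$.
\qed

\section{Anomalous behaviour. Proof of Theorem \ref{th2}}\label{sec:anom}

Let $E$ be the fundamental solution of $A$. It is a multiple of $|x|^{\sigma-N}$, or of $\log|x|$ if $N=\sigma=1$. For $u_0\in X_n$ the potential $W_0=E*u_0$ is continuous, and Taylor's formula gives
\begin{equation}\label{multipole}
W_0=H+O(|x|^{-k_n-1}),\qquad H=(-1)^n\sum_{|\gamma|=n}\frac{\partial^\gamma E}{\gamma!}\int y^\gamma u_0(y)\,dy .
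\end{equation}
If $u_0\notin X_{n+1}$, then $H\not\equiv0$ away from the origin. Indeed, its Fourier transform is $|\xi|^{-\sigma}$ times a nonzero homogeneous polynomial, and this is never a polynomial.

We write $c(u_0)=c(E*u_0)$. We will use the following fact, proved in the Appendix: \emph{for every $l$ there is a smooth $g\in X_l$ with $c(g)>0$.}

\step{Convergence} Since $[W_0]_{k_n}<\infty$ and $k_n>k_*$, part (a) follows from Proposition \ref{prop:conv} and \eqref{uconv}.

\step{The range of $c$} The function $\mu\mapsto c(u_0+\mu g)=\mu\,c(g+u_0/\mu)$ is continuous, and tends to $\pm\infty$ as $\mu\to\pm\infty$. This proves part (c).

\step{Openness} Let $k_*<q<\min\{k_n,j\}$. Since $n$ is minimal,
\[
N+n-1<q+\sigma<N+n .
\]
In the convolution $E*u_0$ we may subtract from $E(x-y)$ its Taylor polynomial of degree $n-1$ in $y$. Splitting the integral at $|y|=|x|/2$ then gives $[E*u_0]_q\le C\|u_0\|_{(q)}$ on $X_n$. By Proposition \ref{prop:conv}(b), $c$ is continuous for this norm, so $\{c\ne0\}$ is open.

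\step{Solutions with $c=0$} Fix $k_*<q_1<\min\{k_n,j\}$. We claim that $t^{k_*\beta_{k_*}}\|W(t)\|_\infty\to0$ uniformly among the data with $c(W_0)=0$ and $[W_0]_{q_1}\le1$.

Take any sequence $W^i$ of such solutions. Along a subsequence, $W^i(\cdot,1)$ converges uniformly and stays bounded in $[\cdot]_{q_1}$. The limit has $c=0$, by Proposition \ref{prop:conv}(b). Given $\varepsilon>0$ and $\bar q\in(k_*,q_1)$, there is then a $\lambda$ such that $[T^{k_*}_\lambda W^i(\cdot,1)]_{\bar q}\le\varepsilon$ for all large $i$. The claim follows from \eqref{zero}.

Now Lemma \ref{lem:gain} gives $q_0\in(k_*,q_1)$ such that $|W|\le C\rho_{q_0}$ for all these solutions.

\step{Density} Let $k_*<q<q_2<q_0$, and let $u_0\in X_n$ have $c(u_0)=0$. Take a smooth $g\in X_n$ with $c(g)>0$, and put
\[
g_R=R^{-q_2-\sigma}g(\cdot/R).
\]
Then $\|g_R\|_{(q)}\le CR^{q-q_2}\to0$. We will show that $c(u_0+g_R)>0$ for large $R$.

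Let $\Gamma=E*g$, $\beta=\beta_{q_2}$ and $W^R=T^{q_2}_RW$. The scaling $T_R^{q_2}$ carries the potential of the solution with datum $u_0+g_R$ to
\[
\widetilde W^R=S_t\big(W^R(0)+\Gamma\big).
\]
It does not change the sign of $c$. Since $W$ is bounded and $|W|\le C\rho_{q_0}$, we have
\[
|W^R|\le C\rho_{q_2},\qquad\|W^R(t)\|_\infty\to0\ \text{ as }R\to\infty,\text{ for each }t>0 .
\]
By \eqref{BC}, $|AW^R|^{m-1}\le Ct^{\sigma\beta-1}$, which is integrable at $t=0$. Hence $W^R+\Gamma\pm Ct^{\sigma\beta}$ are a supersolution and a subsolution for $t\le1$, and
\[
|\widetilde W^R-W^R-\Gamma|\le Ct^{\sigma\beta}.
\]
This allows us to apply Lemma \ref{lem:tail} to $\pm\widetilde W^R$, with $h=0$ and $p=q_2$. We obtain $|\widetilde W^R|\le C\omega_{q_2}$ for $|x|\ge1$ and $t\le t_0$, uniformly in $R$.

Choose $t_R\to0$ so slowly that $\|W^R(t_R)\|_\infty\to0$. Then $\widetilde W^R(t_R)\to\Gamma$ uniformly, with bounded norms $[\cdot]_{q_2}$. By Proposition \ref{prop:conv}(b), $c(\widetilde W^R(0))\to c(g)>0$.
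\qed

\section{Multipole behaviour. Proof of Theorem \ref{th3}}\label{sec:multi}

Let $k=k_n<k_*$. Since $|W_0|\le C\omega_k$, Proposition \ref{prop:crit} gives $|W|\le M\rho_k$. Then \eqref{BC} gives $\|u(t)\|_\infty\le Ct^{-\alpha_k}$.

Let $\mathcal K$ be the set of solutions in $Q$ that have trace $H$ and are bounded in absolute value by some multiple of $\rho_k$. Fix $p\le k+1$ admissible in Lemma \ref{lem:tail2}. By \eqref{multipole}, $|W_0-H|\le C|x|^{-p}$. Hence \eqref{tail} shows that all the $k$-limits of $W$ belong to $\mathcal K$.

Let $b=\max_{|x|=1}|H|$. By Lemma \ref{lem:sweep} and \eqref{tail}, every $\widehat W\in\mathcal K$ satisfies
\begin{equation}\label{Kb}
|\widehat W|\le G_k^{[b]},\qquad|\widehat W-H|\le Ct^{(p-k)\beta_k}|x|^{-p},
\end{equation}
with the same constant $C$. Thus $\mathcal K$ is compact.

\step{Lower bound} If $\liminf t^{\alpha_k}\|u(t)\|_\infty=0$, then some $k$-limit has $A\widehat W(\cdot,1)=0$. By \eqref{touch} and its decay at infinity, $\widehat W(\cdot,1)=0$. This contradicts \eqref{Kb}, because $H\not\equiv0$.

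\step{Extremal solutions} Let $F^+$ be the pointwise supremum of $\mathcal K$. It is continuous, it satisfies \eqref{Kb}, and it is invariant under all the $T^k_\lambda$. The solutions $W^\tau(t)=S_t(F^+(\tau))$ satisfy
\[
F^+(t+\tau)\le W^\tau(t)\le G_k^{[b]}(t+\tau).
\]
Their data differ from $H$ by at most $C\tau^{(p-k)\beta_k}|x|^{-p}$. By \eqref{tail}, any limit of $W^\tau$ as $\tau\to0$ belongs to $\mathcal K$. It lies above $F^+$, so it equals $F^+$. Therefore $F^+$ is a self-similar solution, and in the same way so is $F^-=\inf\mathcal K$. Every $k$-limit of $W$ lies between them, which gives the stated bounds.

\step{Radial multipoles} If $H=a|x|^{-k}$, Lemma \ref{lem:sweep}, applied from both sides, gives $\mathcal K=\{G_k^{[a]}\}$. The convergence of $u$ follows from \eqref{uconv}.
\qed

\section*{Appendix. Data with nonzero amplitude}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

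Proposition \ref{prop:conv}(c) needs a nonnegative potential, whereas we need compactly supported data with many vanishing moments. We take a rapidly oscillating datum whose potential \emph{becomes} nonnegative, up to a small error, after a short time. This is possible because $\varphi$ is not linear.

\medskip

\noindent\textbf{Theorem A.1} \emph{For every $l$ there is a smooth $g\in X_l$ with $c(g)>0$.}

\medskip

\pf We may increase $l$, so we assume that $l\ge2$ and $k_l\ge j$.

\step{The periodic problem} Let $\theta$ be a continuous $2\pi$-periodic function of $x_1$. By \eqref{BC}, $AS_t\theta\to0$ uniformly, so the oscillation of $S_t\theta$ tends to zero. Its maximum and minimum are monotone in time. Hence $S_t\theta$ converges uniformly to a constant $\ell(\theta)$. The functional $\ell$ is continuous, commutes with the addition of constants, and satisfies $\ell(S_t\theta)=\ell(\theta)$ and $\ell(\mu\theta)=\mu\ell(\theta)$.

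We claim that $\ell(\theta)\ne0$ for some trigonometric polynomial $\theta$ with zero mean. Otherwise $\ell$ would be the mean value, and the flow would preserve the mean. For smooth $\theta$ we have
\[
(S_t\theta-\theta)/t\to-\varphi(A\theta)\quad\text{uniformly as }t\to0 .
\]
To see this, compare with $\theta-tv\pm2\eta t$, where $v$ is smooth and periodic and $|v-\varphi(A\theta)|\le\eta$. It would follow that $\varphi(w)$ has zero mean for every trigonometric polynomial $w$ with zero mean. By approximation, the same would hold for every bounded periodic $w$ with zero mean. This fails for the function equal to $2$ on a third of the period and to $-1$ on the rest.

We fix such a polynomial, $\theta=\sum_{\nu\ne0}\theta_\nu e^{i\nu x_1}$, normalized by $\ell(\theta)=1$.

\step{The data} Let $0\le\zeta\le1$ be a nontrivial test function, and let $\vartheta$ be the trigonometric polynomial with zero mean such that $\vartheta^{(l)}=A\theta$. Set
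\[
g_\varepsilon=\varepsilon^{l-\sigma}\,\partial_1^l\big(\zeta(x)\,\vartheta(x_1/\varepsilon)\big)\in X_l,\qquad\Gamma_\varepsilon=E*g_\varepsilon .
\]
With $M(\xi)=\xi_1^l|\xi|^{-\sigma}$, we have
\[
\widehat\Gamma_\varepsilon(\xi)=\sum_\nu\theta_\nu\,\frac{M(\varepsilon\xi)}{M(\nu e_1)}\,\widehat\zeta(\xi-\nu e_1/\varepsilon).
\]
By dominated convergence,
\begin{equation}\label{osc}
\|\Gamma_\varepsilon-\zeta\,\theta(x_1/\varepsilon)\|_\infty\to0\quad\text{as }\varepsilon\to0 .
\end{equation}
Moving the derivatives onto $E$ gives $|\Gamma_\varepsilon|\le C|x|^{-k_l}$ for large $|x|$. Hence $[\Gamma_\varepsilon]_j$ is bounded.

\step{The initial layer} Let $x_\varepsilon$ be any points. By \eqref{osc}, along a subsequence $\Gamma_\varepsilon(x_\varepsilon+\varepsilon z)$ converges boundedly and locally uniformly to $a\theta(z_1+z_0)$, where $a=\lim\zeta(x_\varepsilon)\in[0,1]$ and $z_0\in\R$. Scaling and Lemma \ref{lem:basic}(c) give, for each $T>0$,
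\[
\limsup_{\varepsilon\to0}\|S_{T\varepsilon^{\sigma m}}\Gamma_\varepsilon-\zeta\|_\infty\le\sup_{0\le a\le1}a\,\|S_{a^{m-1}T}\theta-1\|_\infty .
\]
The right-hand side tends to zero as $T\to\infty$. So there are $\varepsilon_i\to0$ and $t_i\to0$ such that $S_{t_i}\Gamma_{\varepsilon_i}\to\zeta$ uniformly. The norms $[S_{t_i}\Gamma_{\varepsilon_i}]_j$ are bounded, by Lemma \ref{lem:basic}(d). Proposition \ref{prop:conv}(b),(c) now gives $c(g_{\varepsilon_i})\to c(\zeta)>0$.
\qed

\end{document}
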